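\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HL}{\textnormal{\textsc{Hub Labeling}}\xspace}
\newcommand{\LC}{\textnormal{\textsc{Label Cover}}\xspace}
\newcommand{\hl}{\operatorname{hl}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}

\title{Approximability of Hub Labeling:\\ Pathwidth and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \HL problem, every vertex of a graph receives a set of hubs, any two
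vertices must share a hub on a shortest path between them, and the total size
of the sets is to be minimized. The problem is polynomial on trees, while the
best possible approximation ratio on general $n$-vertex graphs is
$\Theta(\log n)$. We settle whether a constant ratio can be achieved on graphs
of bounded treewidth.

We prove that it cannot, unless $\mathsf{P}=\mathsf{NP}$: \HL is NP-hard to
approximate within every constant factor on graphs of pathwidth at most~$5$
and feedback vertex set number at most~$4$. For unweighted graphs, the same
holds with pathwidth at most~$7$.

Bounded treewidth does help nevertheless. We give a polynomial-time
$O(w\log\log n)$-approximation algorithm for graphs of treewidth~$w$, with no
assumption on the uniqueness of shortest paths.

\vskip5pt\noindent{\bf Keywords:} \HL, 2-hop covers, hardness of
approximation, pathwidth, treewidth.
\end{abstract}

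\tableofcontents

\section{Introduction}\label{sec:intro}

This paper asks how well a smallest hub labeling can be approximated when the
input graph has bounded treewidth. A \emph{$\rho$-approximation algorithm} runs
in polynomial time and returns a solution that costs at most $\rho$ times the
optimum. Input graphs are simple, connected and undirected, have $n$ vertices,
and carry positive integer edge lengths.

A standard way to answer distance queries quickly is to store, at each vertex
$v$, the distances from $v$ to a small set $L(v)$ of \emph{hubs}. If $L(u)$
and $L(v)$ have a common vertex on a shortest $u$--$v$ path, then the distance
between $u$ and $v$ can be read from these two lists. The space used by this
data structure leads to the following problem of Cohen, Halperin, Kaplan and
Zwick~\cite{CHKZ}.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\HL\\
\textbf{Input:} A graph $G$ with edge lengths.\\
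\textbf{Output:} Labels $L(v)\subseteq V(G)$ minimizing $\sum_v|L(v)|$, such
that for all vertices $u,v$, possibly equal, some vertex of $L(u)\cap L(v)$
lies on a shortest $u$--$v$ path.
\end{minipage}}
\medskip

Hub labels underlie some of the fastest methods for distance queries in road
networks~\cite{ADGW}, and tree-decompositions are a common way to build
them~\cite{Ouyang}. On graphs of treewidth $w$, balanced separators give labels
of size $O(w\log n)$~\cite{GPPR}. This is an absolute bound, and a particular
graph may admit much smaller labels. On trees, one can compete with the
optimum: Angelidakis, Makarychev and Oparin~\cite{AMO} proved that the
separator method is a $2$-approximation and gave an approximation scheme, and
the problem was later found to be polynomial~\cite{Thesis}. It is natural to
ask whether any of these guarantees extends to bounded treewidth. To our
knowledge, neither NP-hardness nor a ratio below the general $O(\log n)$ bound
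was known for this case.

\subsection{Our results}

Our main result is that none of the three guarantees extends, unless
$\mathsf{P}=\mathsf{NP}$.

\begin{theorem}\label{thm:hard}
For every constant $\rho\ge1$, it is NP-hard to approximate \HL within a factor
$\rho$ on graphs that become a caterpillar after the deletion of four vertices.
These graphs have pathwidth and treewidth at most $5$, and feedback vertex set
number at most $4$. One may further require either that the edge lengths are
polynomially bounded, or that shortest paths are unique.
\end{theorem}

The reduction starts from \LC and has three stages. The first produces a
problem on a line of constant length: each vertex of a bipartite \emph{demand
graph} picks points of the line, and adjacent vertices must pick a common point
in a prescribed interval. Every vertex comes with a table of points, in which
each row stands for a symbol. The tables are weighted so that, in a cheap
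solution, almost every vertex can only make use of points next to its own
entries.

The second stage replaces the demand graph by the incidence graph of points and
axis-parallel rectangles, and changes the optimum by at most $2$. The name of
each neighbor of a vertex is split into two shares, which are hidden at a
random digit of the two coordinates of a point.

In the third stage the line becomes the spine of a caterpillar, and the four
sides of a rectangle correspond to four further vertices, called \emph{gates}.
A gate offers a shortcut exactly when the point lies beyond the corresponding
side. Thus only the demand pairs are routed along the spine.

The edge lengths can be removed at a small price in pathwidth.

\begin{theorem}\label{thm:unweighted}
For every constant $\rho\ge1$, it is NP-hard to approximate \HL within a factor
$\rho$ on unweighted graphs of pathwidth at most $7$ and feedback vertex set
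number at most $4$.
\end{theorem}

One might now expect bounded treewidth to be as hard as the general case. Our
last result shows that it is not.

\begin{theorem}\label{thm:algo}
\HL admits a deterministic $O(w\log\log n)$-approximation algorithm, where $w$
is the treewidth of the input graph.
\end{theorem}

The algorithm moves a solution of the standard linear relaxation to a
tree-decomposition of depth $O(\log n)$ and uses whole bags as hubs. The bags
that can serve a given pair form a subtree, however many shortest paths the
pair has. We round on this tree and lose only the logarithm of its depth.

\subsection{Related works}

Cohen et al.~\cite{CHKZ} gave an $O(\log n)$-approximation algorithm for \HL.
Babenko et al.~\cite{BGKSW} proved NP-hardness, and Angelidakis et
al.~\cite{AMO} proved $\Omega(\log n)$-hardness of approximation. The latter
paper also gives ratio $O(\log D)$ when shortest paths are unique and have at
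most $D$ edges. Angelidakis~\cite{Thesis} asked for a constant ratio under
unique shortest paths; Theorem~\ref{thm:hard} excludes this even at
pathwidth~$5$. For the hierarchical variant, which we do not study,
see~\cite{BGKSW,CLS}. Table~\ref{tab:results} places our results between those
for trees and for general graphs.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
graph class & approximation ratio & NP-hard ratio\\
\midrule
trees & exact \cite{Thesis} & \\
bounded treewidth, previously & $O(\log n)$ \cite{CHKZ} & none known\\
bounded treewidth, this paper & $O(\log\log n)$ & every constant, at pathwidth $5$\\
all graphs & $O(\log n)$ \cite{CHKZ} & $\Omega(\log n)$ \cite{AMO}\\
\bottomrule
\end{tabular}
\caption{Approximability of \HL.}\label{tab:results}
\end{table}

\paragraph{Techniques from earlier work.}
Exact NP-hardness at constant pathwidth is known for other distance problems,
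including \textsc{Metric Dimension}~\cite{LP} and \textsc{Isometric Path
Cover}~\cite{CDFMT}. The reduction of Chakraborty et al.~\cite{CDFMT} passes
indices through a constant number of gates by writing them into path lengths
with both signs, and we use this device in Section~\ref{sec:graph}. Simulating
weights by copies of a vertex is done in~\cite{AMO}, and the anchors of
Section~\ref{sec:algo} adapt the pre-hubs of that paper. The random sequences
of Lemma~\ref{lem:seq} are due to Jakobsen~\cite{Jakobsen} and to Gravin, Sun
and Tang~\cite{GST}. Rectangles defined by leading digits are classical in
geometric lower bounds~\cite{Chazelle,PT}, and those of~\cite{PT} were recently
used for stabbing problems~\cite{EGR}. Hiding a meaningful coordinate among
many random ones is in the spirit of Feige and Kilian~\cite{FK} and
Raz~\cite{Raz}.

\subsection{Organisation of this paper}

Section~\ref{sec:prelim} fixes notation and recalls some probabilistic tools.
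Theorems~\ref{thm:hard} and~\ref{thm:unweighted} are proved in
Section~\ref{sec:hard}, and Theorem~\ref{thm:algo} in Section~\ref{sec:algo}.
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$. The minimum cost of a hub labeling of $G$ is
$\hl(G)$, and $P(u,v)$ is the set of vertices that lie on some shortest
$u$--$v$ path. The pair $(v,v)$ forces $v\in L(v)$. A \emph{caterpillar} is a
path with pendant leaves.

\begin{definition}
A \emph{tree-decomposition} of $G$ is a tree whose nodes carry subsets of
$V(G)$, called \emph{bags}, such that each edge lies within a bag and the bags
containing any given vertex form a nonempty subtree. Its \emph{width} is the
largest bag size minus one. The \emph{treewidth} of $G$ is the least possible
width, and the \emph{pathwidth} is the least possible width when the tree is a
path.
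\end{definition}

All random variables take finitely many values. Two of them are
\emph{$\eps$-close} if their total variation distance is at most $\eps$.
Closeness is preserved when the same, possibly randomized, map is applied to
both. On $\eps$-close variables, the expectations of a function with values in
$[0,B]$ differ by at most $B\eps$.

We write $\MI$ for mutual information, in bits. We use the chain rule and the
following consequence of Pinsker's and Jensen's inequalities~\cite{CT}. Suppose
that $b$ is uniform and independent of $\Xi$, and that $b'$ is uniform on the
same set and independent of $(\Phi,\Xi)$. Then
\begin{equation}\label{eq:pinsker}
(\Phi,\Xi,b)\text{ and }(\Phi,\Xi,b')\text{ are }
\sqrt{\MI(\Phi;b\mid\Xi)}\text{-close.}
\end{equation}

For a sequence $Z$ and a set $I$ of indices, $Z_I$ is the subsequence indexed
by $I$. We include a proof of the next lemma to keep the paper self-contained.

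\begin{lemma}[\cite{Jakobsen,GST}]\label{lem:seq}
For all $s\ge1$ and $\eps>0$, there are an integer $N$ and a random sequence
$Z_1<\dots<Z_s$ in $[N]$, with rational probabilities, such that $Z_I$ and
$Z_{I'}$ are $\eps$-close whenever $|I|=|I'|$.
\end{lemma}
\begin{proof}
Two index sets of equal size are linked by at most $s^2$ moves, each of which
exchanges $i$ and $i+1$, where exactly one of the two is in the set. The
subsequences on the two sides of a move are obtained by the same map from
$Z_{[s]\setminus\{i\}}$ and $Z_{[s]\setminus\{i+1\}}$. So it suffices to
achieve arbitrarily small error for $|I|=s-1$. For $s=1$ this is trivial.

Let $Y_1<\dots<Y_s$ in $[N']$ have error $\eps'$, and let $r$ be a large
integer. Given $Y$, draw independent uniform numbers $D_0\in[r^{N'+1}]$ and
$D_i\in[r^{Y_i}]$ for $i\in[s]$, and let $Z$ consist of their $s+1$ partial
sums. Deleting the last term of $Z$ discards $D_s$. Deleting another term
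replaces two consecutive $D_i$ by their sum. One of the two has a range at
least $r$ times that of the other, so, given $Y$, it is $1/r$-close to the sum.
In all cases the result is $1/r$-close to the output of the same procedure on
$Y$ with one term deleted. Hence $Z$ has error at most $\eps'+2/r$.
\end{proof}

\section{Hub Labeling Hardness with Respect to Pathwidth}\label{sec:hard}

We begin with the source problem and an intermediate problem on a line. We then
show that the line problem is hard to approximate, give its demands a geometric
form, and turn it into a graph.

\subsection{The source problem: label cover}

An instance of \LC consists of a bipartite graph $(X,Y,F)$, an alphabet $[R]$,
and a map $\pi_e\colon[R]\to[R]$ for each $e\in F$. An assignment
$\psi\colon X\cup Y\to[R]$ \emph{satisfies} the edge $e=xy$, with $x\in X$, if
$\pi_e(\psi(x))=\psi(y)$. The \emph{value} of the instance is the largest
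fraction of edges satisfied by one assignment. We use the PCP theorem with
parallel repetition, in its regular form.

\begin{theorem}[\cite{ALMSS,Raz,Feige}]\label{thm:lc}
For every $\delta>0$ there are constants $R,d_X,d_Y$ such that it is NP-hard to
distinguish value $1$ from value at most $\delta$, for instances with alphabet
$[R]$ in which all vertices of $X$ have degree $d_X$ and all vertices of $Y$
have degree $d_Y$.
\end{theorem}

\begin{definition}[Line instances]
A \emph{line instance} $\cL$ on $[N]$ consists of a bipartite graph $(U,V,E)$,
positions $p\colon U\cup V\to[N]$, and nonnegative rational vertex weights
$\omega$ with $\omega(U)\le1$ and $\omega(V)\le1$. Every edge $uv$, with
$u\in U$ and $v\in V$, satisfies $p(v)\le p(u)$. A \emph{solution} gives each
vertex $z$ a set $A(z)\subseteq[N]$ so that
\[
A(u)\cap A(v)\cap[p(v),p(u)]\neq\emptyset\qquad\text{for all }uv\in E.
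\]
Its cost is $\sum_z\omega(z)|A(z)|$, and $\opt(\cL)$ is the minimum cost.
\end{definition}

Taking $A(z)=[N]$ for all $z$ shows that $\opt(\cL)\le2N$.

\subsection{Construction of a line instance}\label{sec:line}

Fix an integer $C\ge1$, and put
\[
\gamma=\frac{4^{-10C}}{100C},\qquad \delta=\frac{\gamma}{500C^2}.
\]
Take an instance of \LC as in Theorem~\ref{thm:lc} for this $\delta$, and set
\begin{equation}\label{eq:constants}
K=\frac{20R^2}{\gamma^2},\qquad M=\frac{18(RK)^2}{\gamma},\qquad
B=\frac{9CK}{\gamma},\qquad \eps=\frac{\gamma}{18MB}.
\end{equation}
The first three numbers are integers, and $K\ge R$. Let $Z_1<\dots<Z_{2M+1}$ be
the random sequence in $[N]$ given by Lemma~\ref{lem:seq} for this $\eps$. All
these objects depend only on $C$.

\paragraph{Tables and patterns.}
A \emph{table} is an array with $R$ rows and $K$ columns. Two tables
$\sigma,\tau$ are \emph{$e$-compatible} if, for every $a\in[R]$, row $a$ of
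$\sigma$ and row $\pi_e(a)$ of $\tau$ have an entry in common. A \emph{pattern}
is a table with entries in $[M]$. For a pattern $\alpha$, let $Z[\alpha]$ be
the table obtained by replacing each entry $j$ with $Z_{2j}$. Let $\mu$ be the
distribution of $Z[\alpha]$ when $\alpha$ is uniform and independent of $Z$.

\paragraph{Vertices and edges.}
For each table $\sigma$ with entries in $[N]$, we create
\begin{itemize}[nosep]
\item for each $x\in X$, a vertex $(x,\sigma)\in U$ of weight
$\mu(\sigma)/|X|$, positioned at the largest entry of $\sigma$;
\item for each $y\in Y$, a vertex $(y,\sigma)\in V$ of weight
$\mu(\sigma)/|Y|$, positioned at the smallest entry of $\sigma$.
\end{itemize}
We join $(x,\sigma)$ to $(y,\tau)$ if $e=xy\in F$ and $\sigma,\tau$ are
$e$-compatible. Every common entry lies in the interval
$[p(y,\tau),p(x,\sigma)]$, so this defines a line instance $\cL$. The number of
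tables is constant. Hence $\cL$ has linear size and its maximum degree is
bounded by a constant.

\begin{lemma}[Forward implication]\label{lem:yes}
If the \LC instance has value $1$, then $\opt(\cL)\le2K$.
\end{lemma}
\begin{proof}
Let $\psi$ satisfy all edges, and let $A(z,\sigma)$ be the set of entries in
row $\psi(z)$ of $\sigma$. Compatibility, applied with $a=\psi(x)$, provides
the required common point for each edge.
\end{proof}

\subsection{Recovering an assignment from a cheap solution}

A solution may use points that are not entries of its tables. We first show
that such points can almost always be attributed to entries.

\begin{lemma}[Restriction to table entries]\label{lem:decode}
Suppose that $\opt(\cL)\le CK/2$. Then each pair $(z,\alpha)$, with
$z\in X\cup Y$ and $\alpha$ a pattern, can be declared \emph{tame} or
\emph{wild} and given a set $S(z,\alpha)$ of entries of $\alpha$, so that:
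\begin{enumerate}[label=(\roman*),nosep]
\item if $(z,\alpha)$ is tame, the entries of $\alpha$ are distinct, and if it
is wild, $S(z,\alpha)=\emptyset$;
\item for uniform $\alpha$, and for $z$ uniform in $X$ or uniform in $Y$, the
pair $(z,\alpha)$ is wild with probability at most $\gamma$, and
$\E|S(z,\alpha)|\le CK$;
\item if $e=xy\in F$, the patterns $\alpha,\beta$ are $e$-compatible, and
$(x,\alpha)$ and $(y,\beta)$ are tame, then
$S(x,\alpha)\cap S(y,\beta)\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be an optimal solution. For an outcome of $Z$, define the disjoint
\emph{cells} $J_j=(Z_{2j-1},Z_{2j+1}]$ for $j\in[M]$. Declare $(z,\alpha)$ wild
if at least one of the following holds:
\begin{enumerate}[label=(\alph*),nosep]
\item $\alpha$ has a repeated entry;
\item $|A(z,Z[\alpha])|>B$;
\item $A(z,Z[\alpha])$ meets a cell $J_j$ such that $j$ is not an entry of
$\alpha$.
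\end{enumerate}
For a tame pair, let $S(z,\alpha)$ be the set of $j$ such that $A(z,Z[\alpha])$
meets $J_j$. Property (i) is immediate. In (iii), the vertices $(x,Z[\alpha])$
and $(y,Z[\beta])$ are adjacent. Their sets therefore share a point of
$[Z_2,Z_{2M}]$, and this point lies in a cell. So (iii) also holds for every
outcome of $Z$.

It remains to find an outcome that satisfies (ii). Fix $z$, $\alpha$, and some
$j\in[M]$ that is not an entry of $\alpha$. Let
$I=\{2i: i\text{ is an entry of }\alpha\}$, so that $Z_I$ determines
$Z[\alpha]$. Let $f(Z_I,r)$ be the number of points of $A(z,Z[\alpha])$ that
are at most $r$, or $0$ if (b) holds. Since $2j\notin I$, the added index has
the same rank in $I\cup\{2j-1\}$ as in $I\cup\{2j+1\}$. The choice of $Z$ gives
\[
\E\bigl[f(Z_I,Z_{2j+1})-f(Z_I,Z_{2j-1})\bigr]\le B\eps.
\]
The difference is a nonnegative integer, and it equals
$|A(z,Z[\alpha])\cap J_j|$ when (b) fails. Summing over $j$, the probability
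that (c) holds and (b) fails is at most $MB\eps$.

For an outcome of $Z$, let $\eta(Z)$ be the fraction of wild pairs on the side
$X$ plus the fraction on the side $Y$. Similarly, let $\kappa(Z)$ be the sum
over both sides of the average of $|A(z,Z[\alpha])|$. By the definition of the
weights, $\E\kappa=\opt(\cL)\le CK/2$. Bounding (a) by a union bound and (b) by
Markov's inequality, we get
\[
\E\eta\le\frac{2(RK)^2}{M}+\frac{CK}{B}+2MB\eps=\frac\gamma3.
\]
Thus $\Pr[\kappa>CK]\le1/2$ and $\Pr[\eta>\gamma]\le1/3$, and some outcome
avoids both events. It satisfies (ii), because
$|S(z,\alpha)|\le|A(z,Z[\alpha])|$.
\end{proof}

\begin{lemma}[Reverse implication]\label{lem:no}
If $\opt(\cL)\le CK/2$, then the \LC instance has value greater than $\delta$.
\end{lemma}
\begin{proof}
We derive short lists of symbols from the sets of Lemma~\ref{lem:decode}, and
show that the lists at the two ends of an edge are often consistent.

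\emph{Lists.} Let $H(x,\alpha)$ be the set of rows of $\alpha$ in which more
than half of the entries belong to $S(x,\alpha)$. For $y\in Y$ and $b\in[R]$,
put
\[
g_y(b)=\Pr\bigl[\beta(b,\ell)\in S(y,\beta)\bigr],\qquad
\Lambda(y)=\{b:g_y(b)\ge\gamma\},
\]
where the pattern $\beta$ and the column $\ell$ are uniform. By (i),
$\sum_bg_y(b)=\E_\beta|S(y,\beta)|/K$. Call $y$ \emph{good} if
$\sum_bg_y(b)\le10C$ and $(y,\beta)$ is wild with probability at most
$10\gamma$. By (ii) and Markov's inequality, at least $8/10$ of $Y$ is good.
For good $y$ we have $|\Lambda(y)|\le10C/\gamma$.

\emph{Planting.} Fix $e=xy\in F$. For $s\in[M]^R$, define a random pattern
$\beta_s$ as follows. Choose a uniform injection $\ell\colon[R]\to[K]$, and
plant $s_a$ in row $\pi_e(a)$ and column $\ell(a)$ for each $a\in[R]$. Draw all
other entries uniformly and independently. Put
\[
h_0(s)=\Pr[(y,\beta_s)\text{ is wild}],\qquad
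h_a(s)=\Pr[s_a\in S(y,\beta_s)]\quad(a\in[R]).
\]
For uniform $s$, the pattern $\beta_s$ is uniform and independent of $\ell$.
Hence $\E h_a=g_y(\pi_e(a))$ for $a\in[R]$, and $\E h_0\le10\gamma$ if $y$ is
good.

For a pattern $\alpha$ and $k\in[K]^R$, let
$\alpha_k=(\alpha(a,k_a))_{a\in[R]}$, and let $\bar h_a(\alpha)$ be the average
of $h_a(\alpha_k)$ over $k$. Suppose that $\alpha$ is uniform. Then
$\bar h_a(\alpha)$ has mean $\E h_a$. The vectors $\alpha_k$ and $\alpha_{k'}$
are independent unless $k$ and $k'$ agree in some coordinate, which holds for
at most an $R/K$ fraction of the pairs $(k,k')$. So $\bar h_a(\alpha)$ has
variance at most $R/K$. Call $\alpha$ \emph{$e$-typical} if
$\bar h_a(\alpha)\le\E h_a+\gamma$ for all $a\in\{0,\dots,R\}$. By Chebyshev's
inequality, this fails with probability at most
$(R+1)R/(K\gamma^2)\le1/10$.

\emph{Consistency.} Choose $e=xy$ and $\alpha$ uniformly. By regularity, each
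of $x$ and $y$ is uniform on its side. With probability at least
$1-\frac2{10}-\gamma-\frac1{10}-\frac1{10}\ge\frac12$,
\begin{equation}\label{eq:good}
y\text{ is good},\quad(x,\alpha)\text{ is tame},\quad
|S(x,\alpha)|\le10CK,\quad\alpha\text{ is $e$-typical}.
\end{equation}
Fix $e$ and $\alpha$ satisfying~\eqref{eq:good}, and write $H=H(x,\alpha)$. Let
$f_a$ be the fraction of the entries of row $a$ that belong to $S(x,\alpha)$.
Then $\sum_af_a\le10C$, and so $|H|\le20C$. We claim that
$\pi_e(a)\in\Lambda(y)$ for some $a\in H$.

Suppose not. Draw a uniform $k\in[K]^R$, put $s=\alpha_k$, and draw
$\beta=\beta_s$. The patterns $\alpha,\beta$ are always $e$-compatible.
Consider four events.
\begin{enumerate}[label=(E\arabic*)]
\item Some $a\notin H$ has $s_a\in S(x,\alpha)$. Since $1-f\ge4^{-f}$ for
$0\le f\le1/2$, this has probability
$1-\prod_{a\notin H}(1-f_a)\le1-4^{-10C}=1-100C\gamma$.
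\item Some $a\in H$ has $s_a\in S(y,\beta)$. This has probability at most
$\sum_{a\in H}\bar h_a(\alpha)\le20C\cdot2\gamma$.
\item The pair $(y,\beta)$ is wild. This has probability
$\bar h_0(\alpha)\le11\gamma$.
\item An entry of $\beta$ that was not planted equals an entry of $\alpha$.
This has probability at most $(RK)^2/M\le\gamma$.
\end{enumerate}
The four bounds add up to less than $1$, so some outcome avoids all four
events. For this outcome, (iii) gives an element of
$S(x,\alpha)\cap S(y,\beta)$. It is an entry of both patterns, so it equals
some $s_a$ because (E4) fails. Then (E1) or (E2) holds, a contradiction. This
proves the claim.

\emph{The assignment.} Each $x\in X$ draws a uniform pattern $\alpha$ and takes
a uniform symbol of $H(x,\alpha)$. Each $y\in Y$ takes a uniform symbol of
$\Lambda(y)$. The choices are independent, and an empty list is replaced by an
arbitrary symbol. By the claim, the expected fraction of satisfied edges is at
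least
\[
\frac12\cdot\frac1{20C}\cdot\frac{\gamma}{10C}=\frac{\gamma}{400C^2}>\delta.
\qedhere
\]
\end{proof}

\subsection{Lifting to points and rectangles}\label{sec:lift}

A line instance is \emph{$Q$-rectangular} if each $u\in U$ comes with a point
of the plane and each $v\in V$ with a closed axis-parallel rectangle, all with
integer coordinates in $[0,Q]$, such that $uv\in E$ exactly when the point lies
in the rectangle. Different vertices may have the same point.

\begin{lemma}[Rectangular lift]\label{lem:lift}
Fix $N$ and $\Delta$. Given a line instance $\cL$ on $[N]$ of maximum degree at
most $\Delta$, one can compute in polynomial time a $Q$-rectangular line
instance $\cL'$ on $[N]$, with $Q$ polynomially bounded, such that
\[
\opt(\cL)-2\le\opt(\cL')\le\opt(\cL).
\]
\end{lemma}
\begin{proof}
We may assume that $E\neq\emptyset$. Greedily color $V$ with $D=\Delta^2$
colors so that the neighbors of each $u\in U$ have distinct colors. Set
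\[
T=4N^3D^3,\qquad t=DT,\qquad m=2Nt|V|.
\]
Divide $[t]$ into $D$ consecutive blocks of $T$ indices, one for each color,
and let $\cB(v)$ be the block of the color of $v$. Identify $V$ with a subset
of $\mathbb Z_m$.

\emph{Construction.} A \emph{key} of $v\in V$ is a tuple
\[
(i;\ a_1,\dots,a_i;\ b_i,\dots,b_t)\qquad\text{with }i\in\cB(v)\text{ and }
a_i+b_i=v,
\]
where the digits $a_j,b_j$ lie in $\mathbb Z_m$. Let $V'$ be the set of all
keys. The keys of $v$ have position $p(v)$ and share the weight $\omega(v)$
equally.

For $a,b\in\mathbb Z_m^t$, the \emph{windows} of $(a,b)$ are the tuples
$(i;a_1,\dots,a_i;b_i,\dots,b_t)$ with $i\in[t]$. Let $U'$ be the set of
triples $(u,a,b)$, with $u\in U$, such that every window of $(a,b)$ that is a
key is a key of a neighbor of $u$. Such a triple has position $p(u)$ and is
adjacent to those of its windows that are keys.

To define its weight, let $v_1,\dots,v_d$ be the neighbors of $u$ in increasing
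order of their blocks, and consider the following \emph{experiment for $u$}.
Draw $i_c\in\cB(v_c)$ for each $c\in[d]$, and $a,b\in\mathbb Z_m^t$, all
uniformly and independently. Then overwrite $b_{i_c}$ with $v_c-a_{i_c}$ for
each $c$. The weight of $(u,a,b)\in U'$ is $\omega(u)$ times the probability
that the result is $(a,b)$. At each index $j\notin\{i_1,\dots,i_d\}$, the sum
$a_j+b_j$ is uniform. Hence the experiment yields a triple outside $U'$ with
probability at most
\begin{equation}\label{eq:accident}
t|V|/m=1/(2N).
\end{equation}

Give $(u,a,b)$ the point $\bigl(\sum_ja_jm^{t-j},\sum_jb_jm^{j-1}\bigr)$,
reading digits in $\{0,\dots,m-1\}$. A key prescribes some leading digits of
each coordinate, and thus defines a rectangle. The key is a window of $(a,b)$
exactly when the point lies in this rectangle. So the resulting instance $\cL'$
is $m^t$-rectangular. As $t$ is constant, the construction takes polynomial
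time.

\emph{Upper bound.} Given a solution $A$ of $\cL$, assign $A(u)$ to each triple
of $u$ and $A(v)$ to each key of $v$. This is a solution of $\cL'$, and its
cost is no larger.

\emph{Lower bound.} Take an optimal solution of $\cL'$ and add to the set of
each key its own position. The resulting solution $A'$ costs at most
$\opt(\cL')+1$. We build a random solution $A$ of $\cL$. Draw one index in each
block, and $a,b\in\mathbb Z_m^t$, all uniformly and independently. If $i$ is
the index drawn in $\cB(v)$, put
\[
A(v)=A'(i;\ a_1,\dots,a_i;\ v-a_i,b_{i+1},\dots,b_t).
\]
This is the set of a uniform key of $v$, so the expected cost of $A$ on $V$
equals the cost of $A'$ on $V'$. For $u\in U$, let $A(u)$ be a smallest set
that meets $A(v)\cap[p(v),p(u)]$ for every neighbor $v$. It exists because
$p(v)\in A(v)$. Its size is a function $r_u$, with values in $[0,N]$, of the
tuple $(A(v_1),\dots,A(v_d))$.

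Fix $u$, and let $i_c$ be the index drawn in $\cB(v_c)$. For $0\le h\le d$,
obtain $b^h$ from $b$ by overwriting $b_{i_c}$ with $v_c-a_{i_c}$ for all
$c\le h$. Define the tuple $\bA^h$ by
\[
\bA^h_c=A'(i_c;\ a_1,\dots,a_{i_c};\ v_c-a_{i_c},b^h_{i_c+1},\dots,b^h_t),
\qquad c\in[d].
\]
Then $\bA^0=(A(v_1),\dots,A(v_d))$. At the other end, $(a,b^d)$ is the result
of the experiment for $u$, and $\bA^d$ lists the sets of its windows at
$i_1,\dots,i_d$. We claim that
\begin{equation}\label{eq:hybrid}
\bA^{c-1}\text{ and }\bA^c\text{ are }\sqrt{DN/T}\text{-close for each }
c\in[d].
\end{equation}

Write $i=i_c$. Let $\Theta$ consist of $i_1,\dots,i_{c-1}$ and of the digits
$a_j$ with $j<\min\cB(v_c)$. Let $\Phi$ be the first $c-1$ coordinates of
$\bA^{c-1}$. It is a function of $(\Theta,b)$ alone, and it takes at most
$2^{DN}$ values. Put
\[
\Xi=\bigl(i_1,\dots,i_d,\ (a_j)_{j\ne i},\ b_{>i}\bigr).
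\]
In both $\bA^{c-1}$ and $\bA^c$, the coordinates $c,\dots,d$ are the same
function $\Psi(\Xi,a_i)$. Thus
\[
\bA^{c-1}=\bigl(\Phi,\Psi(\Xi,v_c-b')\bigr),
\]
where $b'=v_c-a_i$ is uniform and independent of $(\Phi,\Xi)$. In $\bA^c$, the
pair $(a_i,b^c_i)$ is uniform among the pairs with sum $v_c$. We may equally
well generate it as $(v_c-b_i,b_i)$. Hence $\bA^c$ has the same distribution as
\[
\bigl(\Phi,\Psi(\Xi,v_c-b_i)\bigr).
\]
The digit $b_i$ is uniform and independent of $\Xi$. By~\eqref{eq:pinsker}, it
therefore suffices to bound $\MI(\Phi;b_i\mid\Xi)$. The index $i$ is uniform in
$\cB(v_c)$ and independent of $(\Theta,b)$. Given $i=j$, the part of $\Xi$
other than $(\Theta,b_{>j})$ is also independent of $(\Theta,b)$. Consequently,
\[
\MI(\Phi;b_i\mid\Xi)=\frac1T\sum_{j\in\cB(v_c)}
\MI(\Phi;b_j\mid\Theta,b_{>j})\le\frac{DN}{T},
\]
since, by the chain rule, the sum is at most the entropy of $\Phi$. This
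proves~\eqref{eq:hybrid}.

As $d\le D$ and $D\sqrt{DN/T}=1/(2N)$, we obtain
$\E\,r_u(\bA^0)\le\E\,r_u(\bA^d)+1/2$. If $(u,a,b^d)\in U'$, then
$r_u(\bA^d)\le|A'(u,a,b^d)|$ because $A'$ is a solution.
By~\eqref{eq:accident}, the remaining outcomes contribute at most $1/2$ to
$\E\,r_u(\bA^d)$. So $\omega(u)\,\E|A(u)|$ exceeds the cost of $A'$ on the
triples of $u$ by at most $\omega(u)$. Summing over $U$, the expected cost of
$A$ is at most $\opt(\cL')+2$.
\end{proof}

\subsection{Construction of the graph}\label{sec:graph}

Let $\cL'$ be a nonempty $Q$-rectangular line instance on $[N]$, with $Q\ge1$.
From here on, $(U,V,E)$ denotes its graph. For $u\in U$ with point
$(\xi_1,\xi_2)$ and $v\in V$ with rectangle $[l_1,r_1]\times[l_2,r_2]$, put
\[
\varphi(u)=(\xi_1,-\xi_1,\xi_2,-\xi_2),\qquad\varphi(v)=(-l_1,r_1,-l_2,r_2).
\]
Then $uv\in E$ if and only if $\varphi_j(u)+\varphi_j(v)\ge0$ for all
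$j\in[4]$. Set
\[
\nu=|U|+|V|,\qquad\lambda=4NQ,\qquad W_0=6(N+6)^2\nu,\qquad W=(N+6)\nu W_0.
\]

\paragraph{Spine and gates.}
The graph $G$ contains a path $q_1,\dots,q_N$ with edges of length $1$, called
the \emph{spine}, and four \emph{gates} $g_1,\dots,g_4$. These $N+4$ vertices
form the \emph{core}.

\paragraph{Copies.}
For each $z\in U\cup V$, add $n_z=\lfloor W\omega(z)\rfloor+W_0$ vertices, the
\emph{copies} of $z$. Join each of them to $q_{p(z)}$ by an edge of length
$7\lambda$, and to each gate $g_j$ by an edge of length
\[
\begin{cases}
7\lambda+(-1)^j\lambda+2N\varphi_j(z)&\text{if }z\in U,\\
7\lambda-(-1)^j\lambda+2N\varphi_j(z)+N&\text{if }z\in V.
\end{cases}
\]

There are no other edges. Deleting the gates leaves a caterpillar, which has
pathwidth at most $1$, so $G$ has pathwidth at most $5$. The size of $G$ and
its edge lengths are polynomial in $\nu$, $N$ and $Q$.

\begin{lemma}[Shortest paths between copies]\label{lem:paths}
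If $uv\in E$, then the only shortest path from a copy of $u$ to a copy of $v$
is the one whose internal vertices are the $q_i$ with $p(v)\le i\le p(u)$.
Between any other two distinct copies, every shortest path contains a gate.
\end{lemma}
\begin{proof}
Since $|2N\varphi_j(z)|\le\lambda/2$, each edge at a copy is longer than
$5\lambda$. The route along the spine between two distinct copies has length
between $14\lambda$ and $14\lambda+N-1$, and $N\le\lambda/4$. A path through a
third copy is longer than $20\lambda$. So the only competitors of the spine
route are the four two-edge paths through the gates.

If both copies come from $U$, their edges to $g_1$ are shorter than $7\lambda$.
If both come from $V$, their edges to $g_2$ are. For copies of $u\in U$ and
$v\in V$, the path through $g_j$ has length
\[
14\lambda+N+2N\bigl(\varphi_j(u)+\varphi_j(v)\bigr).
\]
If $uv\in E$, this is at least $14\lambda+N$ for every $j$. Otherwise it is at
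most $14\lambda-N$ for some $j$.
\end{proof}

\begin{lemma}[Forward direction]\label{lem:upper}
$\hl(G)\le W(\opt(\cL')+14)$.
\end{lemma}
\begin{proof}
Let $A$ be an optimal solution of $\cL'$. Label each core vertex with the whole
core. Label each copy of $z$ with itself, the four gates, $q_{p(z)}$, and the
vertices $q_i$ with $i\in A(z)$.

Pairs of copies are served by Lemma~\ref{lem:paths}, and a pair of core
vertices is served by either member. A shortest path from a copy to a core
vertex starts with a step to a gate or to $q_{p(z)}$, and that vertex is in
both labels. The cost is at most
\[
(N+4)^2+\sum_zn_z(6+|A(z)|)\le W+W(12+\opt(\cL'))+\nu W_0(N+6),
\]
and the last term equals $W$.
\end{proof}

\begin{lemma}[Backward direction]\label{lem:lower}
$\hl(G)\ge W\opt(\cL')/2$.
\end{lemma}
\begin{proof}
Let $L$ be an optimal hub labeling. By Lemma~\ref{lem:upper},
\[
\hl(G)\le W(2N+14)\le3(N+6)W=W_0^2/2.
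\]
For each $z$, independently choose a uniform copy $\hat z$. The expected number
of ordered pairs $z\ne z'$ with $\hat z'\in L(\hat z)$ is at most
$\hl(G)/W_0^2\le1/2$. The sum $\sum_zn_z|L(\hat z)|$ has expectation at most
$\hl(G)$, so it exceeds $2\hl(G)$ with probability strictly less than $1/2$.
We may therefore fix a choice for which there is no such pair and the sum is at
most $2\hl(G)$.

Put $A(z)=\{i:q_i\in L(\hat z)\}$. For $uv\in E$, the hub serving $\hat u$ and
$\hat v$ is neither of these two vertices. By Lemma~\ref{lem:paths}, it is some
$q_i$ with $p(v)\le i\le p(u)$. So $A$ is a solution. Its cost is at most
$2\hl(G)/W$, since $n_z\ge W\omega(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose an integer $C>64\rho+4$. From the \LC instance, construct $\cL$ as in
Section~\ref{sec:line}, then $\cL'$ by Lemma~\ref{lem:lift}, and then $G$. This
takes polynomial time, and the edge lengths are polynomially bounded. If the
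value is $1$, Lemmas~\ref{lem:yes}, \ref{lem:lift} and~\ref{lem:upper} give
\[
\hl(G)\le W(2K+14)\le16KW.
\]
If the value is at most $\delta$, Lemmas~\ref{lem:no}, \ref{lem:lift}
and~\ref{lem:lower} give
\[
\hl(G)\ge\frac W2\Bigl(\frac{CK}2-2\Bigr)\ge\frac{C-4}{4}\,KW>\rho\cdot16KW.
\]
So a $\rho$-approximation distinguishes the two cases.

To make shortest paths unique, number the edges, multiply all lengths by
$2^{|E(G)|}$, and add $2^{i-1}$ to the length of the $i$th edge. Distinct paths
with the same ends now have distinct lengths, and every new shortest path was a
shortest path before. Lemma~\ref{lem:paths} remains true, and hence so do
Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}

\subsection{Removing the edge lengths}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Take the graph $G$ constructed above for the factor $3\rho$, with polynomially
bounded lengths. Replace each edge of length $\ell$ by a path of $\ell$ unit
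edges, and let $n_0$ be the number of vertices of this subdivision. Obtain $G'$
by attaching $n_0^2$ new leaves to each vertex of $G$. We show that
\[
n_0^2\,\hl(G)\le\hl(G')\le3n_0^2\,\hl(G),
\]
so that a gap of $3\rho$ for $G$ gives a gap of $\rho$ for $G'$.

For the upper bound, let $L$ be an optimal labeling of $G$. Label each vertex
of the subdivision with the whole subdivision, and each new leaf at $v$ with
itself and $L(v)$. Since $v\in L(v)$, this is a hub labeling. Its cost is at
most $n_0^2(1+|V(G)|+\hl(G))\le3n_0^2\hl(G)$.

For the lower bound, let $L'$ be an optimal labeling of $G'$, and let $\hat v$
be a new leaf at $v$ with the smallest label. Let $r\colon V(G')\to V(G)$ fix
$V(G)$, send each new leaf to its neighbor, and send each subdividing vertex to
a fixed end of its edge. If $h$ lies on a shortest $\hat u$--$\hat v$ path,
then $r(h)\in P(u,v)$. So the sets $r(L'(\hat v))$ form a hub labeling of $G$,
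of cost at most $\hl(G')/n_0^2$.

Deleting the gates from $G'$ leaves a forest. To bound the pathwidth, put the
gates in all bags and move along the spine. While at $q_i$, treat the copies
attached to it one after another. For the current copy, traverse its five
subdivided edges using two further vertices at a time. Each new leaf appears in
one bag, next to its neighbor. No bag has more than $4+1+1+2=8$ vertices.
\end{proof}

\section{Approximation Algorithm with Respect to Treewidth}\label{sec:algo}

We now prove Theorem~\ref{thm:algo}. We define a small set of decomposition
nodes for each vertex, and then show that the bags of these nodes form a hub
labeling.

\subsection{Objects of the rounding}

\paragraph{The decomposition.}
Given $k$, Korhonen's algorithm~\cite{Korhonen} runs in time $2^{O(k)}n$ and
either finds a tree-decomposition of width at most $2k+1$ or reports that
$w>k$. We run it for $k=1,\dots,\lceil\log_2n\rceil$ and stop at the first
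success. If all runs fail, then $w>\log_2n$ and the $O(\log n)$-approximation
of~\cite{CHKZ} suffices. Bodlaender and Hagerup~\cite{BH} show how to turn a
decomposition of width $k'$ into a rooted binary one of width at most $3k'+2$
and logarithmic depth. So we obtain, in polynomial time, a rooted decomposition
$\cT$ with bags of size at most $6w+6$, in which each node has at most two
children. The root has depth $1$, and all depths are at most $D=O(\log n)$.

\paragraph{Fractional labels.}
We solve the relaxation used in~\cite{AMO}: minimize $\sum_{u,h}x_{uh}$ over
$x\ge0$, subject to
\begin{equation}\label{eq:lp}
\sum_{h\in P(u,v)}\min(x_{uh},x_{vh})\ge1\qquad\text{for all }u,v\in V(G).
\end{equation}
With one auxiliary variable for each minimum, this is a linear program of
polynomial size. Put $m(u)=\sum_hx_{uh}$, so that $\sum_um(u)\le\hl(G)$. Assign
each vertex $h$ to one node whose bag contains it. Let $y_u(t)$ be the sum of
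$x_{uh}$ over the vertices $h$ assigned to the node $t$.

\paragraph{Anchors.}
Fix a vertex $u$ and visit the nodes of $\cT$ bottom-up. If the part of the
current node's subtree that has not yet been removed has $y_u$-mass at least
$1/3$, select the node and remove that part. At most $3m(u)$ nodes are
selected. The \emph{anchors} of $u$ are the closure of the selected set under
lowest common ancestors. There are at most $6m(u)$ of them.

Every connected set of nodes with $y_u$-mass at least $1/3$ contains an anchor
of $u$. Indeed, if it contained no selected node, it would still be intact when
its top node is visited, and that node would be selected.

\paragraph{Peaks.}
A path of $\cT$ is \emph{vertical} if it joins a node to one of its ancestors,
or is a single node. The \emph{rank} of a node of depth $j$ is the largest $r$
such that $2^r$ divides $j$. Between two depths of equal rank there is one of
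higher rank, so each vertical path has a unique node of maximum rank, its
\emph{peak}. Let $\Pi(u)$ contain, for each anchor $p$ of $u$,
\begin{enumerate}[label=(P\arabic*),nosep]
\item the peaks of all vertical paths with bottom node $p$;
\item if $p$ has a proper ancestor that is an anchor of $u$, and $p'$ is the
lowest one, the peaks of all initial segments of the path from $p'$ to $p$.
\end{enumerate}
The paths in each of these two families are nested, so their distinct peaks
have distinct ranks. Therefore
\begin{equation}\label{eq:size}
|\Pi(u)|\le12(1+\log_2D)\,m(u).
\end{equation}
The algorithm returns, as $L(u)$, the union of the bags of the nodes in
$\Pi(u)$.

\subsection{Correctness and approximation ratio}

\begin{lemma}\label{lem:peak}
Let $Q$ be a vertical path. If $Q$ contains an anchor of $u$, and so does the
subtree rooted at the bottom node of $Q$, then the peak of $Q$ belongs to
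$\Pi(u)$.
\end{lemma}
\begin{proof}
Let $z$ be the peak. If $Q$ has an anchor $p$ at or below $z$, then $z$ is the
peak of the path from $z$ to $p$, and (P1) applies. Otherwise, let $p'$ be the
lowest anchor on $Q$, which lies strictly above $z$. The subtree of $z$
contains an anchor; let $p$ be one of minimum depth. No anchor lies strictly
between $p'$ and $p$, and $z$ is the peak of the path from $p'$ to $z$. So (P2)
applies.
\end{proof}

\begin{lemma}\label{lem:common}
Let $S$ be a connected set of nodes with
$\sum_{t\in S}\min(y_u(t),y_v(t))\ge1$. Then
$\Pi(u)\cap\Pi(v)\cap S\ne\emptyset$.
\end{lemma}
\begin{proof}
In this proof, mass refers to $\min(y_u,y_v)$. A connected set of mass at least
$1/3$ contains an anchor of $u$ and an anchor of $v$. For $t\in S$, let $S_t$
be the intersection of $S$ with the subtree of $t$; this set is connected. Call
$t$ \emph{heavy} if $S_t$ has mass at least $1/3$. Start at the top node of
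$S$, which is heavy, and move down as long as the current node has exactly one
heavy child. This traces a vertical path $Q\subseteq S$ that ends at a heavy
node $t$. By symmetry, it suffices to check the hypotheses of
Lemma~\ref{lem:peak} for $u$.

The set $S_t$ contains an anchor $p^*$, which gives the second hypothesis. If
$t$ has two heavy children, then each of their subtrees contains an anchor, so
$t$ is an anchor. Otherwise $t$ has no heavy child. Removing the subtrees of
its children from $S$ leaves a connected set of mass at least $1/3$, which
contains an anchor $p$. Either $p=t$, or $p$ lies outside the subtree of $t$.
In the second case, the lowest common ancestor of $p$ and $p^*$ is also that of
$p$ and $t$, and so it is an anchor on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Fix $u$ and $v$, and let $S$ be the set of nodes whose bags meet $P(u,v)$. The
set $P(u,v)$ induces a connected subgraph of $G$, so $S$ is connected. Each
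$h\in P(u,v)$ is assigned to a node of $S$, and thus~\eqref{eq:lp} gives
\[
\sum_{t\in S}\min(y_u(t),y_v(t))\ge\sum_{h\in P(u,v)}\min(x_{uh},x_{vh})\ge1.
\]
By Lemma~\ref{lem:common}, some bag that meets $P(u,v)$ is contained in both
$L(u)$ and $L(v)$. Hence $L$ is a hub labeling. By~\eqref{eq:size}, its cost is
at most
\[
12(6w+6)(1+\log_2D)\hl(G)=O(w\log\log n)\cdot\hl(G).
\]
All steps are deterministic and take polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that the tractability of \HL on trees does not carry over to bounded
treewidth, even approximately: four vertices added to a caterpillar rule out
every constant ratio, unless $\mathsf{P}=\mathsf{NP}$. We also improved the
ratio for bounded treewidth from $O(\log n)$ to $O(\log\log n)$.

Two questions remain. First, our bounds do not determine how fast the best
ratio grows with $n$ at fixed treewidth. The line in our reduction has
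tower-type length in terms of the gap, which leaves room for a ratio far below
$\log\log n$. Second, we do not know whether a constant ratio is possible for
treewidth $2$, $3$ or $4$. Series-parallel graphs are the natural case to start
with.

\end{document}
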